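\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Symmetry of partially decaying solutions]{A short proof of symmetry for partially decaying solutions to semilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a one-page proof of a theorem of Farina, Malchiodi and Rizzi: positive solutions to $-\Delta u=f(u)$ which are periodic in some variables and decay in the others are radial in the latter. A plane of symmetry is obtained as a zero of one continuous real function. We also prove their symmetry theorems without periodicity, under weaker hypotheses.
\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 35J61, 35B06, 35B08, 35B50}

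\section{Introduction}

We study bounded positive classical solutions to
\begin{equation}\label{eq}
-\Delta u=f(u)\quad\text{in }\R^N,
\end{equation}
where, throughout the paper,
\begin{equation}\label{condf}
f\in C^1,\qquad f(0)=0,\qquad f'\le 0\ \text{ on }(0,\varepsilon)\text{ for some }\varepsilon>0.
\end{equation}
The model result goes back to Gidas, Ni and Nirenberg \cite{GNN}; for this class of nonlinearities see Li and Ni \cite{LN}.

\begin{theorem}[\cite{GNN,LN}]\label{thGNN}
A positive solution to \eqref{eq} which tends to $0$ at infinity is radially symmetric and strictly decreasing about some point.
\end{theorem}

Write $x=(y,z)\in\R^M\times\R^{N-M}$, with $0\le M<N$. Farina, Malchiodi and Rizzi \cite{FMR} asked what remains of this symmetry when $u$ decays only in $z$. Our main purpose is to give a simpler proof of their answer in the periodic case, \cite[Theorem 2]{FMR}. We use the numbering of the arXiv version of that paper.

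\begin{theorem}[\cite{FMR}]\label{thper}
Let $u>0$ be a bounded solution to \eqref{eq} such that

$(i)$ $u$ is periodic in each of $y_1,\dots,y_M$;

$(ii)$ $\sup_y u(y,z)\to0$ as $|z|\to\infty$.

\noindent Then there is $z^0\in\R^{N-M}$ such that $u$ depends only on $y$ and $|z-z^0|$, and $\partial u/\partial z_j<0$ wherever $z_j>z^0_j$.
\end{theorem}

\noindent\textbf{Remark 1.} Theorem \ref{thGNN} is the case $M=0$, and it is not used in the proof.
\medskip

Examples with $M=1$ are Dancer's periodic solutions \cite{D} to $-\Delta u+u=u^p$. For $N=2$ and $p=3$, Wei and Yang \cite{WY} have recently classified all the positive solutions which decay uniformly in one variable.

The proof in \cite{FMR} follows the moving plane method of Alexandrov and Serrin. The plane is started by a maximum principle for unbounded domains and is moved to a critical position. Then one constructs a bounded sequence of points where the comparison fails for nearby planes, and discusses whether its limit lies on the critical plane. The usual alternative to this last step is the maximum principle for sets of small measure \cite{BN}.

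We also compare $u$ with its reflections, and we keep the classical observation that a maximum of the wrong sign can be located in a fixed compact set (compare \cite{CL,LN}). The simplification is to divide the difference by the distance from the plane and to maximize the quotient over that set. This gives a continuous function $m$ of the position of the plane, and \emph{every zero of $m$ is a plane of symmetry}. The intermediate value theorem then replaces the starting step, the critical position and the continuation argument. The only facts about elliptic equations that we need are the strong maximum principle and Hopf's lemma.

Next we turn to the theorems of \cite{FMR} without periodicity. We write $x=(x',x_N)$, with $N\ge2$, and consider the problem
\begin{equation}\label{ODE}
-v''=f(v)\ \text{ on }\R,\qquad v\ge0,\qquad v(\pm\infty)=0.
\end{equation}

\begin{theorem}\label{thone}
Let $u>0$ be a bounded solution to \eqref{eq} which tends to $0$ as $|x_N|\to\infty$, uniformly in $x'$. Suppose that $\nabla_{x'}u(x',x_N)\to0$ as $|x'|\to\infty$, for each $x_N$.

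$(i)$ If \eqref{ODE} has no positive solution, then $u$ is radially symmetric.

$(ii)$ If $u\le C(1+|x_N|)^{-1-\sigma}$ for some $\sigma>0$, then $u$ is symmetric about a hyperplane $\{x_N=\mu\}$, and $u_N<0$ for $x_N>\mu$.
\end{theorem}

\noindent\textbf{Remark 2.} This contains Theorems 3, 6 and 7 of \cite{FMR}; see \cite{BF,GMX} for earlier results in the plane. In $(ii)$ we do not need $f\in C^2$, nor the lower bound (a) of \cite[Theorem 6]{FMR}, whose removal for $N\ge3$ was left open there.
\medskip

\noindent\textbf{Remark 3.} Statement $(ii)$ for $N\ge3$ is the only technical part of this paper. In the arXiv version of \cite{FMR}, the convergence of the momentum as $|x'|\to\infty$ is inferred from the uniqueness of the positive solution to \eqref{ODE}. That solution is unique only up to translations, which change the momentum, so we supply an argument for this step (Proposition \ref{propunique}).
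\medskip

Finally, we consider decay in all the variables but one.

\begin{theorem}\label{thdec}
Let $N\ge2$ and let $u>0$ be a bounded solution to \eqref{eq} which tends to $0$ as $|x'|\to\infty$, uniformly in $x_N$. If $u(x_0',x_N)\to0$ as $x_N\to+\infty$ for one point $x_0'$, then $u$ is radially symmetric.
\end{theorem}

\noindent\textbf{Remark 4.} This is \cite[Theorem 8]{FMR} without the assumptions $N\ge5$ and $f\in C^2$. The proof given there uses decay estimates, a Hamiltonian identity and the Pohozaev identity. One reflection in an oblique hyperplane replaces all three.
\medskip

Sections 2 and 3 contain the whole proof of Theorem \ref{thper}. Theorems \ref{thone} and \ref{thdec} are proved in Sections 4 and 5, which are independent of each other.

\section{Comparing a solution with its reflections}

Let $u>0$ be a bounded solution to \eqref{eq}. For $\lambda\in\R$ and $s\ge0$ we set
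\[
w_\lambda(x',s)=u(x',\lambda+s)-u(x',\lambda-s),\qquad
q_\lambda(x',s)=\frac12\int_{-1}^1u_N(x',\lambda+\tau s)\,d\tau .
\]
Then $q_\lambda(x',s)$ is continuous in $(\lambda,x',s)$, and
\[
w_\lambda=2s\,q_\lambda,\qquad q_\lambda(x',0)=u_N(x',\lambda)=\tfrac12\partial_sw_\lambda(x',0).
\]
Moreover $\Delta w_\lambda+c_\lambda w_\lambda=0$, where the bounded function $c_\lambda$ is the mean of $f'$ between the values $u(x',\lambda\pm s)$.

\begin{lemma}\label{lemhopf}
If $q_\lambda\le0$ in $\{s\ge0\}$, then either $q_\lambda\equiv0$ or $q_\lambda<0$ in $\{s\ge0\}$.
\end{lemma}

\begin{proof}
By the strong maximum principle and Hopf's lemma \cite[Section 3.2]{GT}, a solution $w\le0$, $w\not\equiv0$, to $\Delta w+cw=0$ in $\{s>0\}$, with $c$ bounded and $w=0$ on $\{s=0\}$, satisfies $w<0$ for $s>0$ and $\partial_sw<0$ for $s=0$. Take $w=w_\lambda$.
\end{proof}

\begin{lemma}\label{lemmax}
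If $w_\lambda$ attains a positive maximum over $\{s>0\}$, then $u(x',\lambda+s)\ge\varepsilon$ at one of the maximum points.
\end{lemma}

\begin{proof}
Otherwise $0<u(x',\lambda-s)<u(x',\lambda+s)<\varepsilon$ near each maximum point. There $w_\lambda$ is subharmonic by \eqref{condf}, hence constant. So the set of maximum points is open and closed in $\{s>0\}$, and $w_\lambda$ is a positive constant. This contradicts $w_\lambda(x',0)=0$.
\end{proof}

\section{Results with periodicity}

We write $z=(z',x_N)$ and first treat one direction. Decay on one side is enough, a fact that we will use in Section 5.

\begin{proposition}\label{propplane}
Let $u>0$ be a bounded solution to \eqref{eq}, periodic in $y$, with $u_N>0$ at some point of a hyperplane $\{x_N=a\}$. Suppose that
\begin{equation}\label{half}
\sup_yu(y,z)\to0\quad\text{as }|z|\to\infty\text{ with }x_N\ge a.
\end{equation}
Then $u$ is symmetric about $\{x_N=\mu\}$ for some $\mu>a$, and $u_N<0$ for $x_N>\mu$.
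\end{proposition}

\begin{proof}
Take $R>|a|$ such that $u<\varepsilon$ when $|z|\ge R$ and $x_N\ge a$. Let $Y\subset\R^M$ be a closed period cell, and define the continuous function
\[
m(\lambda)=\max\{q_\lambda(y,z',s):\ y\in Y,\ |z'|\le R,\ 0\le s\le 2R\}.
\]
For $\lambda\ge a$ we have:
\begin{equation}\label{key}
\text{if $q_\lambda$ is positive somewhere, then $\lambda<R$ and $m(\lambda)>0$.}
\end{equation}
Indeed, in this case $w_\lambda$ attains a positive maximum, by periodicity, \eqref{half} and the inequality $w_\lambda<u(x',\lambda+s)$. At the point given by Lemma \ref{lemmax} we have $|z'|<R$ and $\lambda+s<R$, and we may take $y\in Y$.

By \eqref{key}, $m(a)>0$ and $m\le0$ on $[R,\infty)$, so $m$ has a zero $\mu>a$. At any such zero, \eqref{key} gives $q_\mu\le0$, and then Lemma \ref{lemhopf} gives $q_\mu\equiv0$. Thus $u$ is symmetric about $\{x_N=\mu\}$.

A second zero in $(a,\infty)$ would make $u$ periodic in $x_N$, against \eqref{half}. Hence $m(\lambda)<0$ for $\lambda>\mu$. For these $\lambda$, \eqref{key} and Lemma \ref{lemhopf} give $u_N(x',\lambda)=q_\lambda(x',0)<0$.
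\end{proof}

We are ready to prove Theorem \ref{thper}.

\begin{proof}
Let $z^0$ be a maximum point of $u(0,\cdot)$ and let $e\in\R^{N-M}$ be a unit vector. Since $u$ is positive and decays in $z$, we have $\partial_eu>0$ somewhere. After a rotation in $z$, Proposition \ref{propplane} gives a hyperplane of symmetry $\{z\cdot e=\mu\}$, with $\partial_eu<0$ for $z\cdot e>\mu$, and so $\partial_eu>0$ for $z\cdot e<\mu$. As $\partial_eu(0,z^0)=0$, we get $\mu=z^0\cdot e$. Hence $u(y,\cdot)$ is symmetric about every hyperplane through $z^0$, that is, it is radial. The coordinate directions give the signs of the derivatives.
\end{proof}

\section{Results without periodicity}

Here $u$ is as in Theorem \ref{thone}, $n=N-1$, $x=(y,t)\in\R^n\times\R$ and $F(u)=\int_0^uf$. We fix $R>0$ such that $u\le\varepsilon/2$ for $|t|\ge R$.

By elliptic estimates, every sequence $|y_k|\to\infty$ has a subsequence along which $u(y_k+\cdot,\cdot)$ converges in $C^2_{loc}$. The limit is called a \emph{profile}. It is independent of $y$ and solves \eqref{ODE}. If all the profiles vanish, then $u\to0$ at infinity and Theorem \ref{thper} applies with $M=0$. Nonzero solutions to \eqref{ODE} are positive, by uniqueness for the Cauchy problem, so this proves $(i)$. From now on we assume the bound in $(ii)$ and the existence of a nonzero profile.

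A positive solution $v$ to \eqref{ODE} is even about each of its critical points, so it has only one. Since $\frac12v'^2+F(v)=0$, its maximum is the first positive zero of $F$. Hence the nonzero profiles are translates $V(t-\mu)$ of a single even function $V$, with $V'<0$ on $(0,\infty)$ and $f(V(0))=-V''(0)>0$. In particular $V(0)>\varepsilon$ and $|\mu|<R$.

\begin{lemma}\label{lemdecay}
We have $|f(u)|\le C(1+|t|)^{-3-\sigma}$ and $|\nabla u|\le C(1+|t|)^{-2-\sigma}$.
\end{lemma}

\begin{proof}
We use a comparison of Keller--Osserman type. Let $x_0=(y_0,t_0)$ with $r=|t_0|/2\ge R$, let $B=B_r(x_0)$, and put $b=-f(u(x_0))\ge0$. Suppose $b>0$. At a maximum point of $u-b|x-x_0|^2/(4N)$ over $\overline B$ we have $u\ge u(x_0)$, hence $\Delta u\ge b$. So this point lies on $\partial B$, and $b\le4Nr^{-2}\sup_Bu$. This is the first bound. The second follows from $|\nabla u(x_0)|\le C(r^{-1}\sup_Bu+r\sup_B|\Delta u|)$.
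\end{proof}

The tensor $S=(\frac12|\nabla u|^2-F(u))\Id-\nabla u\otimes\nabla u$ is divergence free, and $|S|\le C(1+|t|)^{-4}$. In the spirit of \cite{G,GMX,FMR}, we introduce an energy and a momentum:
\[
H(y)=\int_\R S_{11}\,dt,\qquad E^\lambda_{ij}(y)=\int_\R(t-\lambda)S_{ij}\,dt\quad(1\le i,j\le n).
\]
Testing $\operatorname{div}S=0$ with the field $((t-\lambda)\nabla\psi(y),-\psi(y))$, where $\psi\in C_c^\infty(\R^n)$, gives
\begin{equation}\label{ddiv}
\sum_{i,j}\partial_i\partial_jE^\lambda_{ij}=0\quad\text{in }\mathcal D'(\R^n).
\end{equation}
Along a sequence with profile $V(t-\mu)$, dominated convergence gives
\begin{equation}\label{limits}
H\to H_0:=\int_\R V'^2>0,\qquad E^\lambda\to(\mu-\lambda)H_0\,\Id .
\end{equation}
For the zero profile both limits are $0$.

\begin{proposition}\label{propunique}
The solution $u$ has only one profile.
\end{proposition}

For $n=1$ this is immediate. By \eqref{ddiv} the bounded functions $E^\lambda$ are constant, and by \eqref{limits} these constants determine the profile.

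Let $n\ge2$. The function $H$ is continuous and the exterior of a ball is connected, so $H\to H_0$ at infinity and no profile vanishes. Put $h=E^0_{11}/H$ outside a large ball, and $h=0$ inside it. Then $L=\sup|h|<\infty$, and $h(y_k+\cdot)\to\mu$ pointwise along a sequence with profile $V(t-\mu)$. Identity \eqref{ddiv} becomes
\begin{equation}\label{eqh}
\Delta h=-\sum_{i,j}\partial_i\partial_jQ^\lambda_{ij},\qquad Q^\lambda:=H_0^{-1}E^\lambda-(h-\lambda)\Id .
\end{equation}

We will show that $Q^\lambda$ is small compared with $h-\lambda$. Fix $0<\alpha<\min\{\sigma,1\}$. Let $G(y)=c(1+|y|)^{-n-\alpha}$ have integral $1$, and put $G_r=r^{-n}G(\cdot/r)$. Splitting $\int G(\xi)G_r(y-\xi)\,d\xi$ at $|\xi|=(r+|y|)/2$, we find
\begin{equation}\label{conv}
G*G_r\le CG_r\quad\text{for }r\ge1.
\end{equation}
For $|\lambda|\le L$ we regard $w_\lambda$ as an odd function of $s\in\R$, and set
\[
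T=R+L,\qquad D_\lambda(y)=\max_{|s|\le T}|w_\lambda(y,s)|,\qquad d_\lambda=G*D_\lambda .
\]
For $s>T$ we have $c_\lambda\le0$, so $|w_\lambda|$ is subharmonic and bounded there. Therefore $|w_\lambda(\cdot,T+\tau)|\le P_\tau*D_\lambda$, where $P_\tau$ is the Poisson kernel. Since $\int P_\tau=1$ and $P_\tau\le C\tau^\alpha|y|^{-n-\alpha}$, we have $\mathbf 1_{B_1}*P_\tau\le C(1+\tau)^\alpha G$. Interior estimates bound $|w_\lambda|+|\nabla w_\lambda|$ at a point by a constant times the integral of $|w_\lambda|$ over the unit ball around it. Hence
\begin{equation}\label{tail}
(|w_\lambda|+|\nabla w_\lambda|)(y,s)\le C(1+|s|)^\alpha d_\lambda(y).
\end{equation}

\begin{lemma}\label{lemsmall}
Let $C_0=2\|V'\|_\infty$. For each $\delta>0$ there is $\rho$ such that, for $|y|\ge\rho$ and $|\lambda|\le L$,
\[
|Q^\lambda|\le\delta d_\lambda,\qquad D_\lambda\le C_0|h-\lambda|+\delta d_\lambda .
\]
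\end{lemma}

\begin{proof}
Suppose that this fails at $(y_k,\lambda_k)$, where $|y_k|\to\infty$, $\lambda_k\to\lambda$, and the profile is $V(t-\mu)$. Put $d_k=d_{\lambda_k}(y_k)$. For large $k$ we have $d_k>0$, because otherwise $w_{\lambda_k}\equiv0$, $E^{\lambda_k}\equiv0$ and $h(y_k)=\lambda_k$, so that both inequalities hold.

If $\lambda\ne\mu$, then $w_{\lambda_k}(y_k,s)\to V(s+\lambda-\mu)-V(s-\lambda+\mu)\not\equiv0$. Thus $\liminf d_k>0$ by \eqref{tail}, and $\lim D_{\lambda_k}(y_k)\le C_0|\mu-\lambda|$. Since $h(y_k)\to\mu$ and $Q^{\lambda_k}(y_k)\to0$, we have a contradiction.

Let $\lambda=\mu$. We have $d_{\lambda_k}(y_k+y)\le(1+|y|)^{n+\alpha}d_k$. So, by \eqref{tail} and elliptic estimates, a subsequence of $w_{\lambda_k}(y_k+\cdot,\cdot)/d_k$ converges in $C^1_{loc}$ to a solution of
\[
\Delta\varphi+f'(V(s))\varphi=0
\]
which is odd in $s$ and has polynomial growth. By \eqref{conv}, \eqref{tail} and Fatou's lemma, $\int G|\varphi(\cdot,s)|\,dy<\infty$ for each $s$.

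We claim that $\varphi=\kappa V'$ for a constant $\kappa$. As $-V'$ is a positive solution to $\zeta''+f'(V)\zeta=0$ on $(0,\infty)$, we have $\int(\zeta'^2-f'(V)\zeta^2)\ge0$ for all odd $\zeta\in C^1_c(\R)$. Testing the equation with $\eta^2\varphi$, where $\eta$ is a radial cut-off function, we obtain $\int|\nabla_y(\eta\varphi)|^2\le\int\varphi^2|\nabla\eta|^2$. Hence
\[
\int_{B_r}|\nabla_y\varphi|^2\le Cr^{-2}\int_{B_{2r}}\varphi^2 .
\]
The $y$-derivatives of $\varphi$ are again odd solutions. Iterating and letting $r\to\infty$, we see that $\varphi(\cdot,s)$ is a polynomial. It is integrable against $G$ and $\alpha<1$, so it is constant. Thus $\varphi$ is an odd solution to the ordinary differential equation, and the claim follows from $V''(0)\neq0$.

Put $u^\pm(y,s)=u(y,\lambda_k\pm s)$ and $w=u^+-u^-$. Then
\[
E^{\lambda_k}_{ij}=\int_0^\infty s\Big[\Big(\tfrac12\nabla(u^++u^-)\cdot\nabla w-F(u^+)+F(u^-)\Big)\delta_{ij}-u^+_iw_j-w_iu^-_j\Big]ds .
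\]
By Lemma \ref{lemdecay}, \eqref{condf} and \eqref{tail}, the integrand at $y_k$ is bounded by $Cd_k(1+s)^{-1-\sigma+\alpha}$. Dominated convergence gives
\[
\frac{E^{\lambda_k}(y_k)}{d_k}\to\kappa\int_0^\infty s\,\big(V'V''-f(V)V'\big)\,ds\ \Id=-\frac{\kappa H_0}2\,\Id .
\]
Since $h-\lambda_k=E^{\lambda_k}_{11}/H$ at $y_k$, we get $(h(y_k)-\lambda_k)/d_k\to-\kappa/2$ and $Q^{\lambda_k}(y_k)/d_k\to0$. Also $\lim D_{\lambda_k}(y_k)/d_k\le C_0|\kappa|/2$. This is again a contradiction.
\end{proof}

We now prove Proposition \ref{propunique} for $n\ge2$, by an iteration of Campanato type.

\begin{proof}
Fix $y_0\in\R^n$. No constant below depends on it. Put
\[
\|g\|_r^2=(G_r*|g|^2)(y_0),\qquad\lambda_r=(G_r*h)(y_0),\qquad e(r)=G_r(y_0)^{1/2},
\]
and $\omega(r)=\|h-\lambda_r\|_r=\min_{c\in\R}\|h-c\|_r$. Note that $|\lambda_r|\le L$.

Let $r\ge1$. Jensen's inequality and \eqref{conv} give $\|d_\lambda\|_r\le C\|D_\lambda\|_r$. The functions $D_\lambda$ and $Q^\lambda$ are uniformly bounded, and $\|\mathbf 1_{B_\rho}\|_r\le C_\rho e(r)$. For small $\delta$, the second inequality of Lemma \ref{lemsmall} therefore yields $\|D_{\lambda_r}\|_r\le C\omega(r)+C_\delta e(r)$. The first one then yields
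\begin{equation}\label{Qsmall}
\|Q^{\lambda_r}\|_r\le C\delta\,\omega(r)+C_\delta e(r).
\end{equation}

We claim that, for $0<\theta<1$,
\begin{equation}\label{step}
\omega(\theta r)\le C\theta^{\alpha/2}\omega(r)+C\theta^{-n/2}\|Q^{\lambda_r}\|_r .
\end{equation}
This uses only the equation in \eqref{eqh}, so we may rescale to $y_0=0$ and $r=1$. Write $Q=Q^{\lambda_1}$ and $A=\omega(1)+\|Q\|_1$. By Plancherel's theorem, there is a solution to $\Delta g=-\sum\partial_i\partial_j(Q_{ij}\mathbf 1_{B_2})$ with $\int g^2\le C\|Q\|_1^2$. The function $p=h-\lambda_1-g$ is harmonic in $B_2$, so $|p|+|\nabla p|\le CA$ in $B_1$. Using $G_\theta\le C\min\{\theta^{-n},\theta^\alpha|y|^{-n-\alpha}\}$, and integrating separately inside and outside $B_1$, we get
\[
\|h-\lambda_1-p(0)\|_\theta^2\le C\theta^{-n}\|Q\|_1^2+C\theta^\alpha A^2 .
\]
This proves \eqref{step}.

Choosing first $\theta$ and then $\delta$ small, we deduce from \eqref{Qsmall} and \eqref{step} that $\omega(\theta r)\le\frac12\omega(r)+Ce(r)$ for $r\ge1$. Let $r_j=\theta^{-j}$, $j\ge0$. Since $\omega$ is bounded and $e(r)\le Cr^{-n/2}$, summation shows first that $\sum\omega(r_j)<\infty$, and then that $\sum\omega(r_j)\le C\sum e(r_j)$. Moreover $|\lambda_{\theta r}-\lambda_r|\le\theta^{-n/2}\omega(r)$, because $G_{\theta r}\le\theta^{-n}G_r$. Thus $\lambda_{r_j}$ has a limit $\ell$, and
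\[
|(G*h)(y_0)-\ell|\le C\sum_jG_{r_j}(y_0)^{1/2}.
\]
The number $\ell$ does not depend on $y_0$, since $\int|G_r(\cdot-y_0)-G_r|\to0$ as $r\to\infty$. The right-hand side tends to $0$ as $|y_0|\to\infty$, by dominated convergence. But $(G*h)(y_k)\to\mu$ along any sequence with profile $V(t-\mu)$. Hence $\mu=\ell$.
\end{proof}

The argument of Section 3 now completes the proof of Theorem \ref{thone}.

\begin{proof}
By Proposition \ref{propunique} and the decay in $t$, we have $u(y,\cdot)\to V(\cdot-\mu)$ in $C^1(\R)$ as $|y|\to\infty$. For $\lambda>\mu$ let
\[
m(\lambda)=\sup\{q_\lambda(y,s):\ y\in\R^n,\ 0\le s\le2R\}.
\]
This function is continuous, because $u_N$ is uniformly continuous. As $|y|\to\infty$, $q_\lambda(y,\cdot)$ converges uniformly to the corresponding quotient for $V(\cdot-\mu)$, which is strictly negative. Likewise $\limsup w_\lambda\le0$ as $|y|+s\to\infty$. So a positive supremum of $w_\lambda$ over $\{s>0\}$ is attained, and \eqref{key} holds for $\lambda>\mu$ by Lemma \ref{lemmax}.

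If $m(\lambda)=0$, the supremum defining $m$ is attained. Then \eqref{key} and Lemma \ref{lemhopf} give $q_\lambda\equiv0$, although its limit is negative. Thus $m$ has no zero. Since $m\le0$ on $[R,\infty)$, we have $m(\lambda)<0$, and hence $q_\lambda<0$, for all $\lambda>\mu$. It follows that $u_N<0$ for $t>\mu$ and that $q_\mu\le0$. Applying the same argument to $u(y,2\mu-t)$ gives $q_\mu\ge0$.
\end{proof}

\section{Solutions decaying in $N-1$ variables}

We deduce Theorem \ref{thdec} from Proposition \ref{propplane} by tilting the hyperplane. Tilted reflections are a familiar device for cylindrically bounded surfaces of constant mean curvature \cite{KKS}.

\begin{proof}
The coefficient in $\Delta u+(f(u)/u)u=0$ is bounded. Harnack's inequality \cite[Theorem 8.20]{GT} therefore gives $\sup_{B_r(x)}u\le C_r\,u(x)$ for all $x$ and $r$. So $u\to0$ as $x_N\to+\infty$, locally uniformly in $x'$. In view of the decay in $x'$, each set $\{u\ge\delta\}$, $\delta>0$, lies in a half-cylinder $\{|x'|\le R,\ x_N\le R\}$.

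Choose a point $p$ with $u_1(p)>0$. Then choose a unit vector $e$ with positive last component, so close to $(1,0,\dots,0)$ that $\partial_eu(p)>0$. The half-space $\{x\cdot e\ge p\cdot e\}$ meets each of these half-cylinders in a bounded set, so $u\to0$ at infinity in it. By Proposition \ref{propplane} with $M=0$, $u$ is symmetric about a hyperplane $\{x\cdot e=\mu\}$ with $\mu>p\cdot e$. Hence $u\to0$ at infinity in the whole of $\R^N$, and Theorem \ref{thper} with $M=0$ applies.
\end{proof}

\end{document}
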